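\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\om{\omega}
\def\e{\varepsilon}
\def\f{\varphi}
\def\one{\mathbf{1}}

\begin{document}
\title[Optimal H\"older continuity under a lower curvature bound]
{Optimal H\"older continuity of Monge-Amp\`ere potentials under a lower
curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\om)$ be a compact K\"ahler manifold of dimension $n\geq2$. We bound the
solution of the complex Monge-Amp\`ere equation with weak $L^p$ density,
$1<p<\infty$, in the H\"older space of optimal exponent $\frac2n(1-\frac1p)$.
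The manifold enters the bound only through its dimension, a lower bound for the
bisectional curvature and an upper bound for the diameter. Thus the metric may
collapse and its curvature may blow up. Toric examples show that the bisectional
curvature cannot be replaced by the Ricci curvature, even when the volume is
bounded from below.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n\geq2$,
with distance $d$ and normalized volume $\mu=\om^n/\int_X\om^n$. We write
$dd^c=i\partial\bar\partial$ and $\om_u=\om+dd^cu$. If $f\geq0$ belongs to
$L^p(\mu)$ for some $p>1$ and $\int_Xf\,d\mu=1$, then by \cite{K1,K2} the
equation
\begin{equation}\label{MA}
\om_u^n=f\om^n,\qquad \sup_Xu=0
\end{equation}
has a unique continuous $\om$-plurisubharmonic ($\om$-psh) solution. It is
H\"older continuous by \cite{K3}. Two questions arise: what is the exponent, and
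on which features of $(X,\om)$ does the H\"older norm depend?

Let $q$ be the exponent conjugate to $p$. Demailly, Dinew, Guedj, Pham,
Ko\l odziej and Zeriahi \cite[Theorems A and A*]{DDG} obtained every exponent
below $2/(nq+1)$. Their estimate is uniform when the diameter is bounded, the
bisectional curvature is bounded on both sides and the injectivity radius is
bounded from below. Examples of Pli\'s \cite{Pl,GKZ} exclude exponents above
$2/(nq)$. On a fixed manifold this gap was closed very recently. Hu and Zhou
\cite{HZ} reached every exponent below $2/(nq)$, a result which they report was
also announced by McCleerey. Jin, Liu and Zhang \cite{JLZ} then reached $2/(nq)$
itself, for densities in weak $L^p$. In both papers the constants depend on
$(X,\om)$, in particular through coordinate charts. In another direction, Guo,
Ko\l odziej, Song and Sturm \cite{GKSS} proved uniform H\"older bounds for
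potentials of polarized metrics with bounded diameter and Ricci curvature
bounded from below.

We prove the estimate with the optimal exponent, and at the same time remove the
upper curvature bound and the injectivity radius bound from \cite{DDG}. Nothing
is assumed on the volume or on the K\"ahler class.

\medskip
\noindent{\bf Theorem A.}
{\it Let $1<p<\infty$, or let $p=\infty$ and $n\geq3$. Assume that the
bisectional curvature of $\om$ is at least $-K$, where $K\geq 0$, and that
$\diam(X,\om)\leq D$. Let $f\geq0$ satisfy $\int_Xf\,d\mu=1$ and
\begin{equation}\label{weak}
\int_Ef\,d\mu\leq F\mu(E)^{1/q}\quad\text{for all Borel sets }E\subset X.
\end{equation}
Then the solution of \eqref{MA} satisfies
$$
|u(x)-u(y)|\leq C\,d(x,y)^{\frac{2}{nq}},\qquad x,y\in X,
$$
where $C$ depends only on $n,p,K,D$ and $F$.}
\medskip

Condition \eqref{weak} is a weak $L^p$ bound. It holds with
$F=\Vert f\Vert_{L^p(\mu)}$. The theorem applies with a single constant to all
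flat tori of bounded diameter. It also applies to products of convex surfaces of
bounded diameter, which may develop conical points or shrink to segments. The
one case left out is $n=2$, $p=\infty$. There we get every exponent below $1$,
but not a uniform version of the Lipschitz bound of \cite{JLZ}.

The exponent cannot be increased on any manifold
\cite[Theorems 1.1 and 1.3]{JLZ}. The diameter bound cannot be dropped, as one
sees by replacing $(\om,u)$ with $(\lambda\om,\lambda u)$, $\lambda\to\infty$.
One would still hope that a lower bound on the Ricci curvature suffices. This is
false.

\medskip
\noindent{\bf Theorem B.}
{\it Let $X$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at a point. There
are constants $D,F$ such that each of the following occurs for some K\"ahler
metrics $\om_j$ with $\Ric(\om_j)\geq0$ and $\diam(X,\om_j)\leq D$, and some
continuous $\om_j$-psh solutions of $(\om_j+dd^cu_j)^2=f_j\om_j^2$ with
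$0\leq f_j\leq F$.
\begin{itemize}
\item[\rm i)] There are points $x_j,y_j$ with $d_{\om_j}(x_j,y_j)\to0$ and
$u_j(x_j)-u_j(y_j)\geq1/10$. Moreover $f_j\geq1/F$.
\item[\rm ii)] For any $\gamma>0$ given in advance, $\inf_j\int_X\om_j^2>0$ and
the $\gamma$-H\"older constant of $u_j$ with respect to $\om_j$ tends to
infinity.
\end{itemize}}
\medskip

So Ricci and diameter bounds yield no modulus of continuity. If a lower volume
bound is added, there is still no exponent depending only on $n$ and $p$.
Products with $\mathbb P^{n-2}$ give examples in all dimensions.

As in \cite{JLZ}, we prove Theorem A by working at a scale $\delta$ where the
H\"older quotient is extremal. We estimate mixed Monge-Amp\`ere masses on the
sets where a regularization exceeds $u$, and then iterate on the level. In
\cite{JLZ} these sets are sliced by parallel complex lines in a chart and tested
against functions of the other $n-1$ variables. We have no uniform charts.
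Instead, a monotonicity formula for the heat kernel carries the mass of such a
set from the scale $\delta$ to a scale determined by its volume divided by
$\delta^2$. At that scale we use a test function built from Yau's theorem.

Section \ref{prel} develops these tools. Theorem A is proved in Section
\ref{proofA} and Theorem B in Section \ref{toric}. A second variation
computation is deferred to the Appendix.

\section{Preliminaries}\label{prel}

In this section $(X,\om)$ is as in Theorem A. The letters $c,C$ denote positive
constants depending only on $n,K,D$. Times lie in $(0,1]$, and
$\ell(t)=\log(e/t)$.

\subsection{Curvature and the heat flow}

The Riemannian metric is $\om(\cdot,J\cdot)$. Traces and determinants are taken
with respect to $\om$, so $\Delta=\tr dd^c$ is half the Riemannian Laplacian.
The curvature assumption reads
$R(\xi,\bar\xi,\zeta,\bar\zeta)\geq-K|\xi|^2|\zeta|^2$ for vectors of type
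$(1,0)$. It gives $\Ric(\om)\geq-nK\om$.

Let $P_t=e^{t\Delta}$, with kernel $H_t$ with respect to $\mu$. We use the
following standard consequences of the Ricci and diameter bounds:
\begin{gather}
\mu(\B(x,R))\leq C(R/r)^{2n}\mu(\B(x,r)),\qquad 0<r\leq R,\label{doub}\\
\frac{e^{-C_0d(x,y)^2/t}}{C_0\,\mu(\B(x,\sqrt t))}\leq H_t(x,y)\leq
\frac{C_0\,e^{-d(x,y)^2/(C_0t)}}{\mu(\B(x,\sqrt t))},\label{gauss}\\
t|\nabla P_th|^2\leq C\big(P_t(h^2)-(P_th)^2\big),\label{rev}\\
\int_X(\sup_X\f-\f)\,d\mu\leq C\quad\text{if }\Delta\f\geq-n.\label{green}
\end{gather}
They are the Bishop-Gromov inequality, the Li-Yau bounds \cite{LY}, the reverse
Poincar\'e inequality \cite[\S4.7]{BGL}, and the lower bound for the Green
function \cite{BM}. None of them involves the volume. The first two give
$H_1\leq C$ and $\int d(x,\cdot)^2H_t(x,\cdot)\,d\mu\leq Ct$. Hence if $u$ has
$\alpha$-H\"older constant $L$, $0<\alpha\leq1$, then
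\begin{equation}\label{heatH}
|P_tu-u|\leq CLt^{\alpha/2},\qquad |\nabla P_tu|\leq CLt^{(\alpha-1)/2}.
\end{equation}

Let $h$ be smooth. In a unitary frame which diagonalizes $dd^ch$ at a point,
with eigenvalues $\lambda_i$, the Ricci identities give
\begin{equation}\label{comm}
(\Delta h)_{i\bar i}=(\Delta\,dd^ch)_{i\bar i}
+\sum_kR_{i\bar ik\bar k}(\lambda_k-\lambda_i),
\end{equation}
where on tensors
$\Delta=\frac12\sum_k(\nabla_k\nabla_{\bar k}+\nabla_{\bar k}\nabla_k)$.
Differential inequalities for the smallest eigenvalue of a form are understood
in the usual barrier sense. One extends a unit eigenvector by parallel transport
along geodesics, and evaluates the form on it. This gives a smooth function
touching the eigenvalue from above, which is enough for the minimum principle.

For $K=0$ the two parts of the next lemma are due to Ni and Tam \cite{NT} and to
Cao and Ni \cite{CN}.

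\begin{lemma}\label{matrix}
{\rm i)} If $\f$ is smooth and $\om$-psh, then
$\om+dd^cP_t\f\geq-Ct\,P_t(\tr\om_\f)\,\om$.

{\rm ii)} Put $b(t)=1/t+nK$. There is a function $a(t)\geq0$ such that
$H=H_t(x,\cdot)$ satisfies
$$dd^cH\geq-(a\,\partial_tH+bH)\,\om.$$
\end{lemma}

\begin{proof}
i) The trace $m=P_t(\tr\om_\f)\geq0$ of $\om+dd^cP_t\f$ solves the heat
equation. By \eqref{comm} the smallest eigenvalue $\lambda$ of this form
satisfies $(\partial_t-\Delta)\lambda\geq-K(m-n\lambda)$. Thus
$Q=\lambda+\frac1n(e^{nKt}-1)m$ satisfies $(\partial_t-\Delta)Q\geq nKQ$. It is
nonnegative at $t=0$, hence for all $t$.

ii) Let $\psi=\log H_{t+\e}(x,\cdot)$, so that
$\dot\psi=\Delta\psi+|\partial\psi|^2$. Put
$\mathcal L=\partial_t-\Delta-2\,{\rm Re}\langle\partial\,\cdot\,,\partial\psi\rangle$.
Then $\mathcal L\dot\psi=0$. We have
$$
(|\partial\psi|^2)_{i\bar i}=\sum_k\big(|\psi_{ki}|^2+|\psi_{k\bar i}|^2
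+2\,{\rm Re}\,\psi_{i\bar ik}\psi_{\bar k}\big)
+\sum_{k,l}R_{i\bar ik\bar l}\psi_l\psi_{\bar k}.
$$
With \eqref{comm}, this shows that the smallest eigenvalue $\lambda$ of
$dd^c\psi$ satisfies
$$
\mathcal L\lambda\geq\lambda^2-K(\Delta\psi-n\lambda)-K|\partial\psi|^2
=\lambda^2+nK\lambda-K\dot\psi.
$$
Let $a(t)=Kt^{-2}e^{-nKt}\int_0^ts^2e^{nKs}ds$, which solves $a'+(2b-nK)a=K$.
Let $Q=\lambda+a\dot\psi+b$. Since $\lambda^2\geq-2b\lambda-b^2$,
$$
\mathcal LQ\geq(nK-2b)Q+b'+b^2-nKb\geq(nK-2b)Q.
$$
Now $Q\to+\infty$ uniformly as $t\to0$, and $nK-2b<0$. So $Q$ has no negative
minimum. Let $\e\to0$ and use $dd^cH\geq H\,dd^c\log H$.
\end{proof}

\subsection{A monotonicity formula and the uniform bound}

The following is a weighted version of Ni's monotonicity formula \cite{Ni}.

\begin{lemma}\label{mono}
Let $T\geq0$ be a smooth closed $(1,1)$-form. Let $\chi\geq0$ be continuous and
$N\geq0$ be bounded, with
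$n(n-1)\,dd^c\chi\wedge T\wedge\om^{n-2}\geq-N\om^n$ in the sense of currents.
Then for $0<t_0\leq t_1\leq1$, at every point of $X$,
$$
t_0P_{t_0}(\chi\tr T)\leq e^{nK}\Big(t_1P_{t_1}(\chi\tr T)
+\int_{t_0}^{t_1}tP_tN\,dt\Big).
$$
\end{lemma}

\begin{proof}
Fix $x$, and put $H=H_t(x,\cdot)$ and $m(t)=\int H\chi\tr T\,d\mu$. Pointwise,
$$
\Delta H\,\tr T=\langle dd^cH,T\rangle
+n(n-1)\frac{dd^cH\wedge T\wedge\om^{n-2}}{\om^n}.
$$
Integrate against $\chi\,d\mu$. Apply Lemma \ref{matrix} ii) to the first term
and integrate the second by parts. This gives $m'\geq-am'-bm-P_tN(x)$. As
$a\geq0$, we get $m'\geq-bm-P_tN(x)$, that is,
$(te^{nKt}m)'\geq-te^{nKt}P_tN(x)$.
\end{proof}

Let $\f$ be smooth and $\om$-psh with $\sup_X\f=0$. Take $T=\om_\f$, $\chi=1$,
$N=0$ and $t_1=1$. Since $H_1\leq C$ and $\int\tr\om_\f\,d\mu=n$, we obtain the
first of the estimates
\begin{equation}\label{lelong}
0\leq\partial_t(P_t\f+nt)=P_t(\tr\om_\f)\leq C/t,\qquad -C\ell(t)\leq P_t\f\leq0.
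\end{equation}
The second follows by integration, because $P_1\f\geq-C$ by \eqref{green}.

\begin{lemma}\label{bound}
Under the assumptions of Theorem A we have $-B\leq u\leq0$, where $B$ depends
only on $n,p,K,D,F$.
\end{lemma}

\begin{proof}
For $\f$ as above, $P_t\f+nt-\f$ is nonnegative and has integral $nt$. So
\eqref{lelong} gives $\mu(\{\f<-C\ell(t)-1\})\leq nt$ for all $t$. Therefore
\begin{equation}\label{skoda}
\int_Xe^{-c\f}d\mu\leq C.
\end{equation}
By decreasing approximation \cite{BK} this holds for all $\om$-psh $\f$ with
$\sup_X\f=0$. Ko\l odziej's estimate, in the form of \cite[Theorem A]{DGG},
bounds $\Vert u\Vert_\infty$ in terms of $n$, the two constants in
\eqref{skoda}, an exponent $p'>1$ and $\Vert f\Vert_{L^{p'}(\mu)}$ only. For
$p'<p$ this norm is controlled by \eqref{weak}.
\end{proof}

\subsection{Test functions}

\begin{lemma}\label{test}
For each $x\in X$ and $\tau\in(0,1]$ there is a smooth $\om$-psh function $G$,
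with $-1\leq G\leq0$, such that for every $(1,1)$-form $T\geq0$
$$
T\wedge\om_G^{n-1}\geq c\,\ell(\tau)^{1-n}\,\tau H_\tau(x,\cdot)\,(\tr T)\,\om^n.
$$
\end{lemma}

\begin{proof}
By \eqref{doub} there is a smooth probability density $g$ whose ratio to
$$
\mu(\B(x,\sqrt\tau))^{-1}\exp\big(-d(x,\cdot)^2/(2C_0\tau)\big)
$$
lies between $c$ and $C$. Since $P_\tau(d(x,\cdot)^2)\leq2d(x,\cdot)^2+C\tau$,
the upper bound in \eqref{gauss} gives
$P_\tau\log g\geq\log H_\tau(x,\cdot)-C$. By Yau's theorem \cite{Y} we can
solve $\om_\f^n=g\om^n$, $\sup_X\f=0$, with $\f$ smooth.

By Lemma \ref{matrix} i) and \eqref{lelong} there is a uniform $A\geq1$ such
that $\theta_t=A\om+dd^cP_t\f$ satisfies $\theta_t\geq\om$ and
$\tr\theta_t\leq C/t$. Let $\lambda_i\geq1$ be its eigenvalues. By \eqref{comm}
and the concavity of $\log\det$,
$$
(\partial_t-\Delta)\log\det\theta_t\geq
\sum_{i<k}R_{i\bar ik\bar k}\frac{(\lambda_i-\lambda_k)^2}{\lambda_i\lambda_k}
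\geq-nK\tr\theta_t.
$$
As $\tr\theta_t$ solves the heat equation, $\log\det\theta_t+nKt\tr\theta_t$ is
a supersolution. Its initial value is at least $\log g$. Hence
$\det\theta_\tau\geq cH_\tau(x,\cdot)$, and
$$
\frac{nT\wedge\theta_\tau^{n-1}}{\om^n}
=\sum_iT_{i\bar i}\frac{\det\theta_\tau}{\lambda_i}
\geq\frac{\det\theta_\tau}{\tr\theta_\tau}\tr T\geq c\,\tau H_\tau(x,\cdot)\tr T.
$$
Set $G=P_\tau\f/(A'\ell(\tau))$, with $A'\geq A$ uniform and so large that
$G\geq-1$ by \eqref{lelong}. Then $\om_G\geq\theta_\tau/(A'\ell(\tau))$.
\end{proof}

\subsection{Regularization without loss of positivity}

The heat flow loses some positivity when $K>0$. In \cite{DDG} the analogous loss
is handled by the Kiselman-Legendre transform. We use an implicit
sup-convolution instead. Cheng and Xu used a sup-convolution when $K=0$ (see the
introduction of \cite{JLZ}). The exponential weight below is suggested by
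B\l ocki's gradient estimate \cite{Bl}.

Let $u\leq0$ be smooth and $\om$-psh, and let $\Lambda>0$. Define $z(x,y)$ as
the unique real solution of
\begin{equation}\label{impl}
z+\Lambda\,d(x,y)^2e^{Kz}=u(x),
\end{equation}
and put $\hat u(y)=\max_{x\in X}z(x,y)$. The left side of \eqref{impl} increases
with $z$, and $z(y,y)=u(y)$. Thus $\hat u$ is continuous, and
\begin{equation}\label{hat}
u\leq\hat u\leq0,\qquad \hat u(y)\geq u(x)-\Lambda\,d(x,y)^2.
\end{equation}

\begin{lemma}\label{supconv}
The function $\hat u$ is $\om$-psh. Its $\alpha$-H\"older constant does not
exceed that of $u$.
\end{lemma}

\begin{proof}
The first assertion is proved in the Appendix. Let $L$ be the H\"older constant
of $u$, let $r=d(y,y')$, and let $x$ realize the maximum for $y$. On a
minimizing geodesic from $x$ to $y'$ there is $x'$ with $d(x,x')\leq r$ and
$d(x',y')\leq d(x,y)$. Then $z=\hat u(y)-Lr^\alpha$ satisfies
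$z+\Lambda d(x',y')^2e^{Kz}\leq u(x)-Lr^\alpha\leq u(x')$. Hence
$\hat u(y')\geq z$.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

From now on uniform constants may also depend on $p$ and $F$. Put
$\alpha=2/(nq)<1$.

It suffices to treat smooth positive $f$, for which $u$ is smooth \cite{Y}.
Indeed $P_tf$ is smooth and positive. It satisfies \eqref{weak} with the same
$F$, since
$$
\int_EP_tf\,d\mu=\int_0^1\Big(\int_{\{P_t\one_E>s\}}f\,d\mu\Big)ds
\leq F\int_0^1\mu(\{P_t\one_E>s\})^{1/q}ds\leq F\mu(E)^{1/q}.
$$
Granting the smooth case, a subsequence of the corresponding solutions converges
uniformly as $t\to0$. The limit solves \eqref{MA} by \cite{BT}, so it is $u$.

Let then $u$ be smooth and nonconstant. Its $\alpha$-H\"older constant $L$ is
attained at two distinct points:
$$
M:=u(x_0)-u(y_0)=L\delta^\alpha,\qquad\delta:=d(x_0,y_0).
$$
We suppose that $L$ exceeds a large uniform constant and derive a contradiction.
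Since $M\leq B$ by Lemma \ref{bound}, $\delta$ is as small as we wish.

\subsection{The comparison function}

\begin{lemma}\label{compar}
There are a continuous $\om$-psh function $v$, a smooth closed $(1,1)$-form
$T\geq0$ and a uniform $\e\in(0,1)$ such that, with $w=(v-u)/M-3/10$,
\begin{itemize}
\item[\rm i)] $\om_v\geq\e M(T+\om)$;
\item[\rm ii)] $\tr T\geq c\,\delta^{-2}$ on $\{w>0\}$;
\item[\rm iii)] $w(y_0)\geq3/20$ and $w\leq C$;
\item[\rm iv)] $|w(x)-w(y)|\leq C(d(x,y)/\delta)^\alpha$ when
$d(x,y)\leq\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Form $\hat u$ with $\Lambda=M/(2\delta^2)$. By \eqref{hat},
$\hat u(y_0)-u(y_0)\geq M/2$. If $x$ realizes the maximum for $y$ and
$r=d(x,y)$, then
$$
0\leq\hat u(y)-u(y)\leq M(r/\delta)^\alpha-\tfrac12e^{-KB}M(r/\delta)^2.
$$
So $r\leq C_1\delta$ and $\hat u-u\leq CM$.

Let $U_t=P_tu+nt$ and $m_t=\partial_tU_t=P_t(\tr\om_u)$. By \eqref{heatH},
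$0\leq U_t-u\leq CLt^{\alpha/2}$. By Lemma \ref{mono},
\begin{equation}\label{mm}
t\,m_t\leq e^{nK}t'm_{t'}\qquad(t\leq t'\leq1).
\end{equation}
Put $\tau=R^2\delta^2$ and $U=U_\tau$. Since $\alpha<1$, \eqref{heatH} allows us
to fix a uniform $R\geq1$ with $C_1\delta|\nabla U|\leq M/8$. We may assume
$2\tau\leq1$. By \eqref{mm}, $\tau m_\tau\leq C(U_{2\tau}-U_\tau)\leq CM$.
Lemma \ref{matrix} i) then shows that
$$
T:=M^{-1}\om_U+C_2\,\om\geq0
$$
for a uniform $C_2>0$. Note that $\tr T\geq m_\tau/M$.

Suppose that $\hat u(y)-u(y)>M/4$, and let $x$ realize the maximum for $y$. Then
$U(x)\geq u(x)\geq\hat u(y)$, so $U(y)-u(y)\geq M/8$. Choose a uniform
$\vartheta\in(0,1)$ with $U_{\vartheta\tau}-u\leq M/16$. By \eqref{mm},
$$
\frac M{16}\leq\int_{\vartheta\tau}^\tau m_t(y)\,dt
\leq e^{nK}\log(1/\vartheta)\,\tau m_\tau(y).
$$
Thus $\tr T\geq c\delta^{-2}$ on $\{\hat u-u>M/4\}$.

Finally set
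$$
v=\big(1-\e-\e(C_2+1)M\big)\hat u+\e U.
$$
We have $|U-\hat u|\leq CM$, $|\hat u|\leq B$ and $M\leq B$. So for a small
uniform $\e$ the coefficient of $\hat u$ is positive and $|v-\hat u|\leq M/20$.
This gives ii) and iii). Lemma \ref{supconv} gives i), and together with the
bound on $\nabla U$ it gives iv).
\end{proof}

\subsection{Mass estimates}

For $\lambda\geq0$ put
$$
E_\lambda=\{w>\lambda\},\qquad\sigma(\lambda)=\delta^{-2}\mu(E_\lambda),\qquad
\kappa(\lambda)=M^{-n}\int_{E_\lambda}f\,d\mu.
$$
Since $M^n=L^n\delta^{2/q}$, assumption \eqref{weak} becomes
\begin{equation}\label{ks}
\kappa(\lambda)\leq FL^{-n}\sigma(\lambda)^{1/q}.
\end{equation}
Define $N\geq0$ by $N\om^n=n(n-1)M^{-1}\om_u\wedge T\wedge\om^{n-2}$.

\begin{lemma}\label{mass}
For $\lambda\geq0$ and $s,t\in(0,1]$,
\begin{gather}
\int_{E_\lambda}(\tr T+N)\,d\mu\leq C\kappa(\lambda),\label{m1}\\
tP_t(\one_{E_{\lambda+s}}\tr T)\leq Cs^{1-n}\ell(t)^{n-1}\kappa(\lambda)
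\quad\text{on }X.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Let $G$ be smooth and $\om$-psh with $-1\leq G\leq0$, and put
$$v'=v-M(\lambda+3/10)+\e MsG.$$
Then $\om_{v'}\geq\e M(T+s\,\om_G)$, and the set
$\Omega=\{u<v'\}=\{w+\e sG>\lambda\}$ lies between $E_{\lambda+s}$ and
$E_\lambda$. The comparison principle \cite{K2}, applied to $u$ and $(u+v')/2$,
gives
$$
\int_\Omega\big(\om_u+\e MT+\e Ms\,\om_G\big)^n
\leq\int_\Omega(\om_u+\om_{v'})^n\leq2^n\int_{E_\lambda}\om_u^n.
$$
All terms in the expansion of the left side are nonnegative. For $G=0$ and $s=1$
we have $\Omega=E_\lambda$, and two of these terms give \eqref{m1}. For $G$ as
in Lemma \ref{test}, the term $T\wedge\om_G^{n-1}$ gives \eqref{m2}.
\end{proof}

By \eqref{m1}, Lemma \ref{compar} ii) and \eqref{ks},
$$0<\sigma(0)\leq C\kappa(0)\leq CL^{-n}\sigma(0)^{1/q}.$$
If $p=\infty$ this is already a contradiction. If $p<\infty$ it shows that
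$\sigma(0)\leq1$ and $\kappa(0)\leq1$, as $L$ is large.

The next inequality is the main step. The point is that $\delta$ does not appear
in the logarithm.

\begin{proposition}\label{key}
Let $\lambda\geq0$, $0<s\leq1$ and $k=n+2/\alpha$. If $\sigma(\lambda+3s)>0$,
then
$$
s^k\leq C\kappa(\lambda)\,\ell\big(\sigma(\lambda+3s)\big)^{n-1}.
$$
\end{proposition}

\begin{proof}
Write $E'=E_{\lambda+3s}$, $\sigma'=\sigma(\lambda+3s)$ and
$\kappa=\kappa(\lambda)$. Let $\chi=(w-\lambda-s)_+$. The function $w$ is
continuous and $dd^cw\geq-\om_u/M$. Approximate the positive part by smooth
convex functions which vanish on $\R_-$ and have slope in $[0,1]$. This gives
$dd^c\chi\geq-\one_{E_\lambda}\om_u/M$. Hence Lemma \ref{mono} applies to
$\chi$, $T$ and $\one_{E_\lambda}N$.

Let $x\in E'$ and $r=c\,s^{1/\alpha}\delta$, with $c$ small. By Lemma
\ref{compar}, $\chi\geq s$ and $\tr T\geq c\delta^{-2}$ on $\B(x,r)$. With
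$t_0=r^2$, the lower bound in \eqref{gauss} yields
$$t_0P_{t_0}(\chi\tr T)(x)\geq c\,s^{1+2/\alpha}.$$
Take $t_1=\max(t_0,\sigma')\leq1$. As $\chi\leq C\one_{E_{\lambda+s}}$ and
$\ell(t_1)\leq\ell(\sigma')$, Lemma \ref{mono} and \eqref{m2} give
\begin{equation}\label{pt}
s^{1+2/\alpha}\leq Cs^{1-n}\ell(\sigma')^{n-1}\kappa
+C\int_0^{\sigma'}tP_t(\one_{E_\lambda}N)(x)\,dt.
\end{equation}

We average this over $x\in E'$. We have
$\delta^{-2}\one_{E'}\leq C\one_{E_{\lambda+s}}\tr T$. So the symmetry of $P_t$,
then \eqref{m2} and \eqref{m1}, give
\begin{align*}
\frac1{\mu(E')}\int_{E'}tP_t(\one_{E_\lambda}N)\,d\mu
&=\frac1{\sigma'}\int_{E_\lambda}N\;tP_t(\delta^{-2}\one_{E'})\,d\mu\\
&\leq\frac C{\sigma'}\,s^{1-n}\ell(t)^{n-1}\kappa^2.
\end{align*}
Now $\int_0^{\sigma'}\ell(t)^{n-1}dt\leq C\sigma'\ell(\sigma')^{n-1}$ and
$\kappa\leq1$. Hence the average of the last term in \eqref{pt} is also at most
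$Cs^{1-n}\ell(\sigma')^{n-1}\kappa$.
\end{proof}

\subsection{End of the proof}

We have $\ell(t)^{n-1}\leq Ct^{-1/(2q)}$ on $(0,1]$. So Proposition \ref{key}
and \eqref{ks} imply
$$
\sigma(\lambda+3s)^{1/(2q)}\leq CL^{-n}s^{-k}\sigma(\lambda)^{1/q}.
$$
Put $\lambda_j=(1-2^{-j})/10$ and $a_j=\sigma(\lambda_j)^{1/(2q)}$. Then
$a_0\leq1$ and $a_{j+1}\leq C_3L^{-n}2^{kj}a_j^2$, with $C_3$ uniform. If
$C_3L^{-n}\leq2^{-k}$, induction gives $a_j\leq2^{-kj}$, whence
$\mu(E_{1/10})=0$. But $E_{1/10}$ is open and contains $y_0$. This contradiction
bounds $L$ uniformly and proves Theorem A.\qed

\section{The case of a lower Ricci bound}\label{toric}

We now prove Theorem B. In this section $C$ denotes absolute constants.

\subsection{A family of toric metrics}

We use the standard correspondence between invariant potentials and convex
functions, see \cite{BB}. Let $X$ be the blow-up of
$\mathbb P^1\times\mathbb P^1$ at $(0,0)$. Fix $0<\beta<1$ and $0<a\leq1/2$. On
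$(\C^*)^2$ put $x_i=\log|z_i|^2$ and $y=(\beta x_1/2,x_2/2)$. In the coordinates
$\xi$ dual to $y$, the pentagon
$$
P=\{\xi\in[0,1]^2:\ \beta\xi_1+\xi_2\geq\beta a\}
$$
is the moment polygon of a K\"ahler class on $X$, of volume
$2\pi^2\beta|P|\geq\beta$. Let $o\in X$ be the fixed point over the vertex
$\xi^0=(a,0)$. Let $\lambda_P$ be the normalized Lebesgue measure of $P$.

Put $\phi_0(y)=\sum_i\log(1+e^{y_i})$ and $\rho_0=\det D^2\phi_0$. Then $\rho_0$
is a probability density on $\R^2$. The function $V_0=-\log\rho_0$ is convex and
equals $|y_1|+|y_2|+O(1)$.

Since $X$ is Fano, it has a smooth invariant volume form
$e^{-V_1}dy\,d\theta$, $\theta=\arg z$, with $V_1$ convex. In the variable $x$,
$V_1$ differs by a bounded amount from the support function of
$\{|m_1|\leq1,\ |m_2|\leq1,\ m_1+m_2\geq-1\}$. This polygon contains
$[-\frac\beta2,\frac\beta2]\times[-\frac12,\frac12]$ in its interior, so
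$V_1-V_0\to+\infty$ at infinity.

Let $V\geq V_0$ be a regularized maximum of $V_0$ and $V_1-A$, and let
$\rho=e^{-V}/\int e^{-V}dy$. Given $\e>0$, we choose $A$ so large that
$$
\rho\leq2\rho_0,\qquad\rho\geq\rho_0\ \text{ on }[0,1]^2,\qquad
\Vert\rho-\rho_0\Vert_{L^1}\leq\e.
$$
As $V=V_1-A$ outside a compact set, $\rho\,dy\,d\theta$ is a smooth volume form
on $X$. By Yau's theorem our class contains an invariant K\"ahler metric
$\om=dd^c\phi(y)$ with $\det D^2\phi=|P|\rho$. It satisfies
$\Ric(\om)=dd^cV\geq0$.

Let $f\leq C$ be an invariant density and $u$ a continuous $\om$-psh solution of
$\om_u^2=f\om^2$. Then $\Phi=\phi+u$ is a convex function of $y$. The Legendre
transforms $\phi^*,\Phi^*$ are finite exactly on $P$, and their gradients push
$\lambda_P$ to $\rho\,dy$ and $f\rho\,dy$ respectively. These gradients are
therefore bounded in $L^4(P)$. Since $P$ is convex and
$[\frac12,1]^2\subset P\subset[0,1]^2$, Morrey's inequality gives
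\begin{equation}\label{morrey}
|\phi^*(\xi)-\phi^*(\xi')|+|\Phi^*(\xi)-\Phi^*(\xi')|\leq C|\xi-\xi'|^{1/2}
\quad\text{on }P.
\end{equation}
We add constants to $\phi$ and $u$ so that $\phi^*(\xi^0)=\Phi^*(\xi^0)=0$. Let
$y\to\infty$ along a ray interior to the outer normal cone of $P$ at $\xi^0$.
The corresponding points of $X$ tend to $o$, while
$\phi(y)-\langle\xi^0,y\rangle$ and $\Phi(y)-\langle\xi^0,y\rangle$ tend to $0$.
Thus $u(o)=0$.

\begin{lemma}\label{dist}
If $z\in(\C^*)^2$ lies over $y$ and $\xi=\nabla\phi(y)$, then
$d(z,o)\leq C|\xi-\xi^0|^{1/4}$. In particular $\diam(X,\om)\leq C$.
\end{lemma}

\begin{proof}
Let $h(s)=\phi^*(\xi^0+s(\xi-\xi^0))$. The lift of this segment with $\theta$
constant joins $o$ to $z$ and has length $\int_0^1\sqrt{h''/2}\,ds$. Split
$(0,1)$ into dyadic intervals $I$ at distance $|I|$ from $\{0,1\}$. Convexity
and \eqref{morrey} give $|h'|\leq C|\xi-\xi^0|^{1/2}|I|^{-1/2}$ on $I$. By the
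Cauchy-Schwarz inequality, $\int_I\sqrt{h''}\leq C|\xi-\xi^0|^{1/4}|I|^{1/4}$.
It remains to sum over $I$.
\end{proof}

\subsection{Proof of Theorem B i)}

Take $a=1/2$ and let $\beta,\e\to0$. Let $e_1=(1,0)$, and let $f$ be the
multiple of $\rho_0(y+e_1)/\rho_0(y)$ with $\int f\rho\,dy=1$. Since
$|\partial_1\log\rho_0|\leq1$, we have $e^{-2}\leq f\leq e^2$.

The polygons $P$ exhaust the open unit square. By \eqref{morrey}, along a
subsequence $\phi^*$ and $\Phi^*$ converge to continuous convex functions on the
square which vanish at $\xi^0$. Their gradients push Lebesgue measure to
$\rho_0$ and to $\rho_0(\cdot+e_1)$. By the uniqueness in Brenier's theorem
\cite{Br}, the limits are $\phi_0^*+c_0$ and $\phi_0^*+c_0-\xi_1+\frac12$ for
some constant $c_0$. Taking Legendre transforms and using \eqref{morrey} again,
we get
$$
\nabla\phi(y)\to\nabla\phi_0(y),\qquad
u(y)\to\phi_0(y+e_1)-\phi_0(y)-\tfrac12.
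$$
Let $z$ lie over $y=(0,-R)$. Then $u(z)-u(o)\to\log\cosh\frac12>\frac1{10}$.
Also $|\nabla\phi_0(y)-\xi^0|\leq e^{-R}$, so $\limsup d(z,o)\leq Ce^{-R/4}$ by
Lemma \ref{dist}. A diagonal sequence with $R\to\infty$ proves i).\qed

\subsection{Proof of Theorem B ii)}

Fix $k\geq3$ with $k\gamma>4$ and put $\beta=1/(30k)$. We let $a\to0$, with
$\e=a^2$. The volumes stay above $\beta$.

Define $\Phi$ by $\Phi^*(\xi)=(|\xi|^2-a^2)/2$ on $P$. Then $\nabla\Phi$ is the
nearest point projection onto $P$, so $\det D^2\Phi=\one_P$. The bounded
function $u=\Phi-\phi$ extends to an $\om$-psh function on $X$. It solves
$\om_u^2=f\om^2$ with $f=\one_P(y)/(|P|\rho)\leq C$, and is therefore
continuous.

We first compare $\phi$ with $\phi_0$. Since $D^2\phi_0^*\geq4$, the function
$Q(\xi,y)=\phi_0^*(\xi)+\phi_0(y)-\langle\xi,y\rangle$ satisfies
$$
2|\xi-\nabla\phi_0(y)|^2\leq Q(\xi,y)\leq C(1+|y|).
$$
Among the couplings of $\lambda_P$ and $\rho\,dy$, the one given by
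$\nabla\phi^*$ minimizes $\int Q$ \cite{Br}. To build a competitor, start from
the coupling of Lebesgue measure and $\rho_0\,dy$ given by $\nabla\phi_0^*$, on
which $Q=0$. Multiply it by $\one_P(\xi)\min(1,\rho(y)/\rho_0(y))$, and couple
the remaining mass, which is $O(a^2)$, arbitrarily. By the Cauchy-Schwarz
inequality the cost is $O(a)$. Hence
$$
\int_P|\xi-\nabla\phi_0(\nabla\phi^*(\xi))|^2d\xi\leq Ca.
$$
Let $b=a^{1/5}$. The rectangle $[b,2b]\times[b^2,2b^2]\subset P$ has area $b^3$,
so it contains a point $\xi'$ where the integrand is at most $Cb^2$. Both
coordinates of $y'=\nabla\phi^*(\xi')$ are then at most $\log b+C<0$.

The square $[a,a+a^k]\times[0,a^k]\subset P$ has area $a^{2k}$. The set
$\{|y_1|+|y_2|>3k\log(1/a)\}$ has $\rho$-mass $o(a^{2k})$. So the square has an
interior point $\xi$ such that $y=\nabla\phi^*(\xi)$ satisfies
$|y_1|+|y_2|\leq3k\log(1/a)$. By the monotonicity of $\nabla\phi^*$,
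$$
(y_1-y_1')(\xi_1'-\xi_1)\leq(y_2'-y_2)(\xi_2'-\xi_2)\leq2b^2|y_2|.
$$
As $\xi_1'-\xi_1\geq b/2$, we get $y_1\leq\frac15\log a+C$ for small $a$.

Let $z$ lie over $y$. The vertex $\xi^1=(0,\beta a)$ satisfies
$\Phi^*(\xi^1)\leq0$. Using \eqref{morrey} we obtain, for small $a$,
\begin{align*}
u(z)-u(o)&\geq\langle\xi^1,y\rangle-\langle\xi,y\rangle+\phi^*(\xi)\\
&\geq a(\beta y_2-y_1)-Ca^{k/2}
\geq a\Big(\frac1{10}\log\frac1a-C\Big)\geq a.
\end{align*}
On the other hand $d(z,o)\leq Ca^{k/4}$ by Lemma \ref{dist}. Since $k\gamma>4$,
the quotient $(u(z)-u(o))/d(z,o)^\gamma$ tends to infinity.\qed

\section*{Appendix}

We prove that the function $\hat u$ of Lemma \ref{supconv} is $\om$-psh. By the
viscosity characterization of plurisubharmonicity \cite{EGZ}, it suffices to
show that $\om_\phi(y)\geq0$ whenever a $\mathcal C^2$ function $\phi$ touches
$\hat u$ from above at $y$. Let $x$ realize the maximum for $y$. If $x=y$, then
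$\phi$ touches $u$ from above and we are done. Assume $r=d(x,y)>0$. By
\eqref{impl},
$$
u(x')-\phi(y')-\Lambda\,d(x',y')^2e^{K\phi(y')}\leq0
$$
for $(x',y')$ near $(x,y)$, with equality at $(x,y)$.

Let $\gamma:[0,1]\to X$ be a minimizing geodesic from $y$ to $x$, with unit
tangent $\mathbf e$. For a vector field $W$ along $\gamma$ put
$\gamma_s(t)=\exp_{\gamma(t)}(sW(t))$ and
$\mathcal E(s)=\int_0^1|\partial_t\gamma_s|^2dt$. Then $\mathcal E(s)$ is at
least the squared distance between the endpoints, $\mathcal E(0)=r^2$, and
$$
\mathcal E'(0)=2r\langle W,\mathbf e\rangle\Big|_0^1,\qquad
\mathcal E''(0)=2\int_0^1\big(|W'|^2-r^2R(W,\mathbf e,\mathbf e,W)\big)dt.
$$
Put $h(s)=\log\mathcal E(s)+K\phi(\gamma_s(0))$. The function
$$
\Psi(s)=u(\gamma_s(1))-\phi(\gamma_s(0))-\Lambda e^{h(s)}
$$
has a local maximum at $0$. Let $\nu=\Lambda e^{h(0)}$ and
$\eta=1/(1+K\nu)\in(0,1]$. For fields with $W(1)=0$, the condition $\Psi'(0)=0$
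gives $\nabla\phi(y)=2\nu\eta\,\mathbf e/r$. Hence, for any $W$,
$$
h'(0)=\frac2r\big(\langle W(1),\mathbf e\rangle
-\eta\langle W(0),\mathbf e\rangle\big).
$$

Let $\xi\in T_yX$. Write $\xi=\xi^\perp+\zeta\mathbf e$, where $\zeta\in\C$ acts
through $J$ and $\xi^\perp$ is orthogonal to $\mathbf e$ and $J\mathbf e$.
Extend $\xi^\perp$ by parallel transport and set
$$
W(t)=\xi^\perp+\big(1-(1-\eta)t\big)\zeta\mathbf e.
$$
Then $|W|\leq|\xi|$, and $h'(0)=0$ for both $W$ and $JW$. Add the values of
$(\log\mathcal E)''(0)=\mathcal E''(0)/r^2-\mathcal E'(0)^2/r^4$ for these two
fields. The terms $|W'|^2$ contribute $4(1-\eta)^2|\zeta|^2/r^2$, and the terms
$\mathcal E'(0)^2$ contribute the opposite amount. What remains is
$$
-2\int_0^1\big(R(W,\mathbf e,\mathbf e,W)+R(JW,\mathbf e,\mathbf e,JW)\big)dt
\leq2K|\xi|^2,
$$
because the integrand is the bisectional curvature of $W$ and $\mathbf e$.

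Now add the two inequalities $\Psi''(0)\leq0$, and use
$\nabla^2\phi(\xi,\xi)+\nabla^2\phi(J\xi,J\xi)=2\,dd^c\phi(\xi,J\xi)$. This
gives
$$
(1+K\nu)\,dd^c\phi(\xi,J\xi)\geq dd^cu\big(W(1),JW(1)\big)-K\nu|\xi|^2
\geq-(1+K\nu)|\xi|^2.
$$
Thus $\om_\phi(y)\geq0$.\qed

\end{document}
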